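\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Uniform dual ergodic theorems with bounded remainder\\ for dynamical systems with infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the standard hypotheses of operator renewal theory, we prove that the dual ergodic sums of an infinite measure preserving map differ by a \emph{uniformly bounded} amount from the renewal function of the return time. Nothing is assumed about the tail of the return time, and the bound is optimal.

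For tails $cn^{-\beta}+O(n^{-\gamma})$ we deduce the sharp remainder for all $\beta\in(0,1)$ and $\gamma>\beta$. For Pomeau-Manneville maps we complete the higher order expansion of Melbourne and Terhesiu by showing that the remainder converges. At $\beta=\frac12$ an extra logarithmic term is required.
\end{abstract}

\section{Introduction and main results}

Let $f:X\to X$ be a conservative measure preserving map of an infinite measure space $(X,\mu)$, with transfer operator $L$. Take a set $Y$ with $\mu(Y)=1$ whose first return time $\varphi$ is not integrable, and put
\[
p_n=\mu(\varphi=n),\qquad q_n=\mu(\varphi>n).
\]
A uniform dual ergodic theorem states that $\sum_{j=0}^nL^jv\sim a_n\int v\,d\mu$ uniformly on $Y$ for regular observables $v$; see~\cite{A} for background. Thaler~\cite{Th} and Zweim\"uller~\cite{Z} proved such theorems for interval maps with indifferent fixed points. Melbourne and Terhesiu~\cite{MT13} gave a functional-analytic approach for regularly varying $q_n$, with remainders under further conditions on $q_n$. Kevei and Terhesiu~\cite{KT} obtained first order results along subsequences for semistable tails.

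\subsection{Uniform dual ergodicity with bounded remainder}

Consider the scalar renewal sequence and renewal function
\[
u_0=1,\qquad u_n=\sum_{j=1}^np_ju_{n-j},\qquad U(n)=\sum_{j=0}^nu_j .
\]
If successive return times were independent, $U(n)$ would be the expected number of visits to $Y$ up to time $n$. Our main result says that the dependence has only a bounded effect. The Banach space $\B\subset L^\infty(Y)$ and hypotheses (H1), (H2) are those of~\cite{MT13}, recalled in Section~\ref{sec-frame}. They hold for AFN maps and for systems with a Gibbs-Markov first return map~\cite[Section~11]{MT12}.

\begin{thm}\label{thm-main}
Assume (H1) and (H2). There is a constant $C$ such that, for all $v\in\B$ and $n\ge0$,
\[
\Bigl|\sum_{j=0}^nL^jv-U(n)\int_Yv\,d\mu\Bigr|\le C\|v\|\quad\text{on $Y$}.
\]
\end{thm}

The proof is given in Section~\ref{sec-op}. It needs neither regular variation nor aperiodicity. The error is not $o(1)$ in general, and (H1) cannot be relaxed to $\sum\|R_n\|<\infty$, the hypothesis used for first order results in~\cite{MT13}; see Subsection~\ref{sec-opt}.

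\subsection{Convergence rates and higher order asymptotics}

Suppose that
\begin{equation}\label{eq-tail}
q_n=cn^{-\beta}+O(n^{-\gamma}),\qquad c>0,\quad 0<\beta<1,\quad \gamma>\beta.
\end{equation}
Here~\cite[Theorem~3.2(a)]{MT13} gives the remainder $O(n^\beta/\log n)$. For $\gamma=2\beta$, \cite[Theorem~4.1]{MT13} gives an expansion with remainder $O(n^\epsilon)$, under a monotonicity condition when $\beta\le\frac12$.

Let $c_0=c\Gamma(1-\beta)$, $\beta_j=(j+1)\beta-j$ and $k=\max\{j\ge0:\beta_j>0\}$. Set $b=0$ if $\gamma\le1$, and $b=\lim_{N\to\infty}\bigl(\sum_{n=0}^Nq_n-\frac{c}{1-\beta}N^{1-\beta}\bigr)$ if $\gamma>1$. Define
\begin{equation}\label{eq-M}
M(n)=\sum_{j=0}^kC_jn^{\beta_j},\qquad C_j=\frac{(-b)^j}{c_0^{j+1}\Gamma(1+\beta_j)} .
\end{equation}

\begin{thm}\label{thm-rate}
Assume (H1), (H2) and~\eqref{eq-tail}. Uniformly on $Y$ and over $v\in\B$ with $\|v\|\le1$,
\[
\sum_{j=0}^nL^jv=M(n)\int_Yv\,d\mu+
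\begin{cases}O(1+n^{2\beta-\gamma}),&\gamma\ne1,\\ O(1+n^{2\beta-1}\log n),&\gamma=1.\end{cases}
\]
\end{thm}

These remainders are sharp (Remark~\ref{rmk-sharp}).

The basic example is the Pomeau-Manneville map in the form of~\cite{LSV},
\begin{equation}\label{eq-LSV}
fx=\begin{cases}x(1+2^\alpha x^\alpha),&0<x<\frac12,\\2x-1,&\frac12<x<1,\end{cases}
\qquad \beta=1/\alpha\in(0,1).
\end{equation}
Let $Y=[\frac12,1]$ and let $h$ be the invariant density, normalised so that $\mu(Y)=1$. Then~\eqref{eq-tail} holds with $c=\frac14\beta^\beta h(\frac12)$ and $\gamma=2\beta$. For these maps, \cite[Theorem~1.4]{MT13} has remainder $O(n^\epsilon)$. Terhesiu~\cite{T15,T16} subsequently expanded the individual iterates $L^nv$. The error in~\cite[Theorem~1.4]{T16} is $O(n^{-1}\log n)$, or $O(n^{-1}\log^2n)$ if $\beta=\frac12$. Summing gives $O(\log^2n)$ and $O(\log^3n)$ respectively, which are the best earlier bounds known to us.

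\begin{thm}\label{thm-LSV}
Let $f$ be the map~\eqref{eq-LSV}. Define $M(n)$ by~\eqref{eq-M} if $\beta\ne\frac12$, and by
\[
M(n)=\frac{2}{\pi c}\,n^{1/2}-\frac{h'(\frac12)}{2\pi h(\frac12)^2}\log n\qquad\text{if $\beta=\tfrac12$},
\]
where the right derivative $h'(\frac12)$ is negative. If $v$ is H\"older or of bounded variation, with compact support in $(0,1]$, then
\[
\sum_{j=0}^nL^jv=M(n)\int_0^1v\,d\mu+\Psi_v+o(1)
\]
uniformly on compact subsets of $(0,1]$, for a function $\Psi_v$ satisfying $(I-L)\Psi_v=v$.
\end{thm}

In particular, the remainder is exactly of order one for every $v\neq0$. No rate for the $o(1)$ term is valid throughout this class of observables (Remark~\ref{rmk-norate}). Theorems~\ref{thm-rate} and~\ref{thm-LSV} are proved in Section~\ref{sec-higher}.

\subsection{Renewal sequences}

Theorem~\ref{thm-main} rests on an inequality for scalar renewal sequences, Theorem~\ref{thm-scalar}, whose constant does not depend on the distribution $(p_n)$. In its simplest case it reads
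\[
\sum_{x,y\ge1}p_xp_y\,\bigl|W(n)-W(n-x)-W(n-y)+W(n-x-y)\bigr|\le C,
\]
where $W(n)=\sum_{j=0}^nu_jU(n-j)$, and $W(n)=0$ for $n<0$. We pass from scalars to operators by local inversion in the Wiener algebra, in the tradition of the operator renewal theory of Sarig~\cite{S} and Gou\"ezel~\cite{G}.

Section~\ref{sec-frame} sets out the hypotheses and shows that Theorem~\ref{thm-main} is optimal. Section~\ref{sec-scalar} contains the scalar inequality, and Section~\ref{sec-op} applies it to the renewal operators. Section~\ref{sec-higher} treats expansions. Estimates specific to~\eqref{eq-LSV} are in Appendix~\ref{app}.

\paragraph{Notation}
Both $a\ll b$ and $a=O(b)$ mean $|a|\le Cb$ for a constant $C$. Uniform statements refer to the $L^\infty$ norm. Observables on $Y$ are extended by zero.

\section{General framework}\label{sec-frame}

Let $R$ be the transfer operator of the first return map $f^\varphi:Y\to Y$. Set
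\[
R_nv=R(1_{\{\varphi=n\}}v),\qquad T_nv=1_YL^n(1_Yv),\qquad Pv=\int_Yv\,d\mu .
\]
Let $\B\subset L^\infty(Y)$ be a complex Banach space containing the constants, with $|v|_\infty\le\|v\|$. The hypotheses are:
\begin{itemize}
\item[(H1)] Each $R_n$ acts on $\B$, with $\|R_n\|\le A p_n$ for some constant $A>0$.
\item[(H2)] $1$ is a simple isolated eigenvalue of $R:\B\to\B$.
\end{itemize}
The associated spectral projection is $P$. Hence $G=(I-R+P)^{-1}$ is bounded on $\B$, and $GP=PG=P$.

The $T_n$ are positive contractions of $L^\infty(Y)$. On that space $T(z)=\sum T_nz^n$ is the inverse of $I-R(z)$ for $|z|<1$, where $R(z)=\sum R_nz^n$. Write
\[
D(z)=R-R(z)=\sum_nR_n(1-z^n),\qquad \Lambda(z)=\sum_np_n(1-z^n).
\]
Then $PDP=\Lambda P$, $u(z)=\sum u_nz^n=1/\Lambda(z)$, and $q(z)=\sum_{n\ge0}q_nz^n=\Lambda(z)/(1-z)$. Consequently
\begin{equation}\label{eq-ren}
\sum_{j=0}^nu_jq_{n-j}=1\quad\text{for all $n\ge0$}.
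\end{equation}

\subsection{Norms and cutoffs}

We identify power series, and absolutely convergent Fourier series, with their coefficients, which may be scalars or operators. Put
\[
a[n]=\sum_{j\le n}a_j,\qquad \|a\|_*=\sup_n\|a[n]\|,\qquad \|a\|_1=\sum_j\|a_j\| .
\]
We have $\|a\|_*\le\|a\|_1$, and both $\|ab\|_*$ and $\|ba\|_*$ are at most $\|a\|_1\|b\|_*$. For a power series $a$ and $0<r<1$, summation by parts shows that the Fourier series $a(re^{i\theta})$ has $*$-norm at most $\|a\|_*$.

Fix a smooth even $\chi:\R\to[0,1]$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $\ell\ge1$ let $\chi_\ell(\theta)=\chi(\ell\theta)$, $|\theta|\le\pi$. Its Fourier coefficients are $O(\ell^{-1}(1+|m|/\ell)^{-3})$ and sum to $1$, so
\begin{equation}\label{eq-chi}
\|\chi_\ell\|_1\ll1,\qquad |(1-\chi_\ell)[m]|\ll(1+|m|/\ell)^{-2}.
\end{equation}
Also $\|\chi_\ell(1-e^{in\theta})\|_1\ll\min\{1,n/\ell\}$. So a power series with $\|a\|_1<\infty$ and $a(1)=0$ satisfies
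\begin{equation}\label{eq-loc}
\|\chi_\ell(\theta)a(re^{i\theta})\|_1\to0\quad\text{as $\ell\to\infty$, $r\to1$}.
\end{equation}

\subsection{Optimality of Theorem~\ref{thm-main}}\label{sec-opt}

If $\int v\,d\mu=0$ and $\sum_{j\le n}T_jv\to0$ uniformly, then $T(r)v\to0$ as $r\uparrow1$. This forces $v=(I-R(r))T(r)v$ to vanish. So the error is not $o(1)$ for any nonzero $v$ of mean zero.

Next we show that $\sum\|R_n\|<\infty$ cannot replace (H1). Let the first return map be the Bernoulli shift on independent positive integers $\xi_0,\xi_1,\dots$ with $\P(\xi_0>n)=(n+1)^{-1/4}$. Put $\varphi=\xi_0$ if $\xi_0\le\xi_1$ and $\varphi=1$ otherwise, and let $X$ be the tower of height $\varphi$. On the space $\B$ of bounded functions of $\xi_0$ we have $R=P$, and $\|R_n\|\le\P(\xi_0=n)$ for $n\ge2$. Since $q_n\asymp n^{-1/2}$, summing~\eqref{eq-ren} gives $U(n)\gg n^{1/2}$.

Suppose that $\Sigma_n=\sum_{j\le n}T_j1$ stays within $C$ of $U(n)$. Then
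\[
U(n)-C\le\Sigma_n=1+\sum_{x\le n}R_x\Sigma_{n-x}\le1+(U(n)+C)\Bigl(1-\sum_{x>n}R_x1\Bigr),
\]
so $U(n)\sum_{x>n}R_x1\le2C+1$. This is impossible, because $|\sum_{x>n}R_x1|_\infty=(n+1)^{-1/4}$.

\section{An inequality for scalar renewal sequences}\label{sec-scalar}

In this section $(p_n)$ is any probability distribution on $\Z^+$, and all implied constants are absolute. Let $\tau:(0,1)\to\Z^+$ be nonincreasing with distribution $(p_n)$ under Lebesgue measure. Set $\Delta_s=1-z^{\tau(s)}$, so that $\Lambda=\int_0^1\Delta_s\,ds$. For bounded measurable complex functions $g$ on $(0,1)$ and $K$ on $(0,1)^2$, define
\[
D_g=\int g(s)\Delta_s\,ds,\qquad E_K=\iint K(s,s')\Delta_s\Delta_{s'}\,ds\,ds'.
\]
Since $|1-\zeta|^2\le2\Re(1-\zeta)$ for $|\zeta|\le1$,
\begin{equation}\label{eq-sq}
\int|\Delta_s|^2\,ds\le2|\Lambda|\quad\text{for $|z|\le1$}.
\end{equation}

\begin{thm}\label{thm-scalar}
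There is an absolute constant $C_*\ge1$ with the following property. If $j\ge1$, $0<\delta\le1$, and $|K_i|_\infty\le1$, $|K_i|_2\le\delta$ for $1\le i\le j$, then
\[
\|u^{j+1}E_{K_1}\cdots E_{K_j}\|_*\le C_*^j\delta^{j-2}.
\]
\end{thm}

We shall write $u^{j+1}$ as an integral over $t>0$ of powers of
\[
\rho=\rho_t=(1+t\Lambda)^{-1}.
\]
The expansion $t\rho=\sum_{i\ge0}(\frac{t}{1+t})^{i+1}(1-\Lambda)^i$ shows that $\rho$ is a probability generating function, and that $t\rho\le u$ coefficientwise.

\subsection{Smoothing and concentration}

Part (b) of the next lemma is a smoothing inequality of the kind used in compound Poisson approximation; see Roos~\cite{Ro} and the references there.

\begin{lemma}\label{lem-smooth}
(a) $\|t\rho D_g\|_*\le|g|_\infty$.\quad (b) $\|t\rho^2E_K\|_1\le\sqrt2\,|K|_2$.
\end{lemma}

\begin{proof}
For (a), combine $|D_g[n]|\le|g|_\infty q_n$ with $t\rho\le u$ and~\eqref{eq-ren}.

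For (b), we may take $K$ symmetric. Let $\Pi$ be a Poisson process on $(0,1)$ of rate $\lambda$, and let $N=\sum_{s\in\Pi}\tau(s)$, so $\E z^N=e^{-\lambda\Lambda}$. The double Wiener-It\^o integral
\[
I_2=\sum_{s\ne s'\in\Pi}K(s,s')-2\lambda\sum_{s\in\Pi}\int K(s,s')\,ds'+\lambda^2\iint K
\]
satisfies $\E|I_2|^2=2\lambda^2|K|_2^2$, and the Mecke formula gives $\E(I_2z^N)=\lambda^2e^{-\lambda\Lambda}E_K$ (see~\cite[Chapters~4 and~12]{LP}). Hence
\[
\|e^{-\lambda\Lambda}E_K\|_1\le\lambda^{-2}\E|I_2|\le\sqrt2\,|K|_2/\lambda .
\]
Now use $\rho^2=\int_0^\infty ye^{-y}e^{-yt\Lambda}\,dy$.
\end{proof}

Let $S,S'$ be independent with generating function $\rho$, and define the nondecreasing function
\[
\Omega(\ell)=t\,\P(|S-S'|<\ell).
\]
Parts (b) and (c) below are standard concentration function estimates. Part (a) is what replaces all assumptions on the tail.

\begin{lemma}\label{lem-conc}
For $\ell\in\Z^+$:
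\begin{itemize}
\item[(a)] $\int_0^1\Omega(\tau(s))\,ds\le2$;
\item[(b)] $\|t\rho^2(1-\chi_\ell)\|_*\ll\Omega(\ell)$;
\item[(c)] $t\ell\int_{|\theta|\le1/\ell}|\rho(e^{i\theta})|^2\,d\theta\ll\Omega(\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By symmetry, the integral is at most $2t\,\E(q_{S'-S}1_{\{S\le S'\}})$. Condition on $S'$, and apply $t\rho\le u$ and~\eqref{eq-ren}.

(b) Let $\pi_i=\P(i\ell\le S<(i+1)\ell)$, and let $I$ consist of $\ell$ consecutive integers. There is a set $\mathcal I$ of at most three integers such that
\[
\P(S+S'\in I)\le\sum_{i+i'\in\mathcal I}\pi_i\pi_{i'}\le3\sum_i\pi_i^2\le3\Omega(\ell)/t .
\]
Since $S+S'$ has generating function $\rho^2$, the claim follows from~\eqref{eq-chi}.

(c) We have
\[
\frac{\Omega(\ell)}t\ge\E\Bigl(1-\frac{|S-S'|}\ell\Bigr)_+=\frac{\ell}{2\pi}\int_\R\Bigl(\frac{\sin(\ell\theta/2)}{\ell\theta/2}\Bigr)^2|\rho(e^{i\theta})|^2\,d\theta .\qedhere
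\]
\end{proof}

\subsection{A single time scale}

\begin{lemma}\label{lem-block}
If $\tau$ is bounded and $|K|_\infty\le1$, then $\|t^2\rho^5E_K\|_*\ll1$ for all $t>0$.
\end{lemma}

\begin{proof}
For $i\ge0$ put $\ell_i=\tau(2^{-i-1})$. Since $\tau\ge\ell_i$ on $(2^{-i-2},2^{-i-1})$, Lemma~\ref{lem-conc}(a) gives
\begin{equation}\label{eq-sum}
\sum_{i\ge0}2^{-i}\Omega(\ell_i)\le8 .
\end{equation}
Let $K^i$ be the restriction of $K$ to $\{2^{-i-1}\le\max(s,s')<2^{-i}\}$, so that $|K^i|_2\le2^{-i}$. On the unit circle, split
\[
t^2\rho^5E_K=\sum_it^2\rho^5(1-\chi_{\ell_i})E_{K^i}+a,\qquad a=\sum_it^2\rho^5\chi_{\ell_i}E_{K^i}.
\]
By Lemmas~\ref{lem-smooth}(b) and~\ref{lem-conc}(b), the $i$th term of the first sum has $*$-norm $\ll2^{-i}\Omega(\ell_i)$. That sum is therefore controlled by~\eqref{eq-sum}.

It remains to prove $\int|a(\theta)|\,d\theta/|\theta|\ll1$. This suffices, because the partial sums of $a$ are then the Fourier coefficients of the integrable function $a(\theta)/(1-e^{i\theta})$. We treat $\theta>0$; the case $\theta<0$ is the same. Note that $a(\theta)=0$ for $\theta>1/\ell_0$.

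For $0<\theta\le1/\ell_0$, define
\[
i=\sup\{i':\ell_{i'}\theta\le1\},\qquad \eta=2^{-i-1},\qquad d=\theta\int_\eta^1\tau(s)\,ds,
\]
where $\eta=0$ if $i=\infty$. Only pairs with $\max(s,s')\ge\eta$ contribute to $a(\theta)$. Also $\int_\eta^1|\Delta_s|\,ds\le d$, and $\int_0^\eta|\Delta_s|\,ds\le(2\eta|\Lambda|)^{1/2}$ by~\eqref{eq-sq}. Hence
\[
|a(\theta)|\le2t^2|\rho|^5\,d\,\bigl(d+(2\eta|\Lambda|)^{1/2}\bigr).
\]
On $[\eta,1)$ we have $\theta\tau\le1$, so $\sin\theta\tau\ge\frac12\theta\tau$. Taking the imaginary part of $\int_\eta^1\Delta_s\,ds=\Lambda-\int_0^\eta\Delta_s\,ds$ gives $\frac12d\le|\Lambda|+(2\eta|\Lambda|)^{1/2}$.

Put $w=|\rho|^{-1}$ and $\kappa=\max\{1,t\eta\}$. Since $\Re\Lambda\ge0$, we have $w\ge\max\{1,t|\Lambda|\}$. It follows that
\begin{equation}\label{eq-w}
td\ll\kappa^{1/2}w,\qquad |a(\theta)|\ll td\,\kappa^{1/2}w^{-4}.
\end{equation}

\emph{The region $t\eta\le1$.} Let $\Phi(\theta)=\int\min\{1,\theta\tau(s)\}\,ds$. Then $d\le\theta\Phi'(\theta)$ for almost every $\theta$, and $1+t\Phi\le1+td+t\eta\ll w$. So this region contributes
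\[
\ll\int_0^\infty\frac{t\Phi'(\theta)}{(1+t\Phi(\theta))^2}\,d\theta\le1 .
\]

\emph{The region $t\eta>1$.} This is a union of intervals $(1/\ell_{i+1},1/\ell_i]$. On each of them $\eta=2^{-i-1}$ is constant, and $\sigma=td\,\kappa^{-1/2}$ is a constant multiple of $\theta$. By~\eqref{eq-w}, $1+\sigma\ll w$ and
\[
|a(\theta)|\ll\frac{\sigma}{(1+\sigma)^2}\,t\eta\,|\rho|^2 .
\]
Cover the interval by the pieces $(1/(2\ell),1/\ell]$ with $\ell=2^m\ell_i<\ell_{i+1}$, $m\ge0$. By Lemma~\ref{lem-conc}(c), $\int t|\rho|^2\,d\theta/\theta\ll\Omega(\ell_{i+1})$ on each piece. The suprema of $\sigma/(1+\sigma)^2$ over the pieces have bounded sum, because $\sigma$ halves from one piece to the next. Thus the interval contributes $\ll2^{-i}\Omega(\ell_{i+1})$, and~\eqref{eq-sum} completes the proof.
\end{proof}

\subsection{Integration over time scales}

\begin{proof}[Proof of Theorem~\ref{thm-scalar}]
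Write $E_i=E_{K_i}$. The constant coefficient of $u^{j+1}E_1\cdots E_j$ has modulus at most $\delta^j$, so we consider the $n$th partial sum for fixed $n\ge1$. Replacing $\tau$ by $\min\{\tau,n+1\}$ changes no coefficient of degree at most $n$. We therefore assume $\tau\le n+1$, and put $m=\int\tau$.

The Beta integral gives
\[
u^{j+1}=\frac{(2j+3)!}{j!\,(j+2)!}\int_0^\infty t^{j+1}\rho_t^{2j+4}\,\frac{dt}{t}\qquad(0\le z<1).
\]
By positivity this holds coefficientwise, and the prefactor is at most $C^j$. Set
\[
a_t=t^{j+1}\rho^{2j+4}E_1\cdots E_j=\rho\cdot(t^2\rho^5E_1)\prod_{i=2}^j(t\rho^2E_i),\qquad Q=2^{j/2}\delta^{j-2}.
\]
The theorem follows on integrating the bound
\begin{equation}\label{eq-min}
|a_t[n]|\ll jQ\min\{n/(tm),\,tm/n\}
\end{equation}
against $dt/t$.

By Lemmas~\ref{lem-smooth}(b) and~\ref{lem-block}, $\|a_t/\rho\|_*\ll Q$. With $r=e^{-1/(n+1)}$ we have $\Lambda(r)\ge m/(2n+2)$, so $\rho[n]\le e\rho(r)\ll n/(tm)$. This proves the first bound in~\eqref{eq-min}.

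For the second, let $\partial=z\frac{d}{dz}$. Then $n\,a_t[n]$ is the $n$th partial sum of $(1-z)\partial\bigl(a_t/(1-z)\bigr)$. Apply the product rule, grouping the factor $1/(1-z)$ with $E_1$. There are three kinds of terms.

(i) The derivative of $\rho^{2j+4}$ contributes $-(2j+4)\,t\rho\,(\partial\Lambda)\,a_t$. Since $\|\partial\Lambda\|_1=m$, this has $*$-norm $\ll jQtm$.

(ii) For $i\ge2$ we have $\|t\rho^2\partial E_i\|_1\le4tm$. Estimating the other factors as before, each of these $j-1$ terms has $*$-norm $\ll Qtm$.

(iii) Let $B_x=z+\dots+z^{x-1}-(x-1)z^x$, so that $\|B_x\|_1\le2x$. Direct differentiation gives
\[
(1-z)\,\partial\frac{E_1}{1-z}=\int B_{\tau(s)}D_{K_1(s,\cdot)}\,ds-\int\tau(s')z^{\tau(s')}D_{K_1(\cdot,s')}\,ds'.
\]
By Lemma~\ref{lem-smooth}(a), the product of this series with $t^2\rho$ has $*$-norm at most $3tm$. By Lemma~\ref{lem-smooth}(b) the remaining factors have $1$-norm at most $Q$, so this term is $\ll Qtm$.

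Altogether $n|a_t[n]|\ll jQtm$, proving~\eqref{eq-min}.
\end{proof}

\section{Bounded remainders for renewal operators}\label{sec-op}

We return to the setting of Section~\ref{sec-frame}, where $\int\tau=\int_Y\varphi\,d\mu=\infty$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We work with Fourier series in $\theta$, where $z=re^{i\theta}$, and obtain bounds that are uniform for $r<1$ close to $1$. Put
\[
A_1=18A^2\|G\|\,\|1\|,
\]
and fix $\delta\in(0,1]$ with $4C_*A_1\delta\le1$.

\emph{Step 1: a representation of $D$ with small weights.}
Choose $N\ge1$ with $q_N\le\delta/2$. Let $\omega(s)=1$ if $\tau(s)>N$, and $\omega(s)=(\delta/2)^{1/2}$ otherwise. Then $\omega\le1$ and $\int\omega^2\le\delta$. Write
\[
\sum_{n\le N}R_n(1-z^n)=(1-z)V(z),\qquad\|V\|_1\le AN .
\]
Since $\int\tau=\infty$, we can choose $N'$ so large that the function $g=1_{\{\tau\le N'\}}/\int_{\{\tau\le N'\}}\tau$ satisfies $|g|_\infty\le(\delta/2)^{1/2}/N$. Then $D_g=(1-z)\psi(z)$ for a polynomial $\psi$ with $\psi(1)=1$.

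By~\eqref{eq-loc}, there is an $\ell$ such that $\|\chi_\ell(1-\psi)\|_1\le\frac12$ and $\|\chi_\ell GD\|_1\le\frac12$ for all $r$ close to $1$. Using Neumann series, define
\[
H=(I+\chi_\ell GD)^{-1}G,\qquad \tilde V=(1-\chi_\ell(1-\psi))^{-1}V,
\]
so that $\|H\|_1\le2\|G\|$ and $\|\tilde V\|_1\le2AN$. Let
\[
W_s=1_{\{\tau(s)>N\}}\,p_{\tau(s)}^{-1}R_{\tau(s)}+g(s)\tilde V .
\]
The $m$th Fourier coefficient of $W_s$ has norm at most $A\omega(s)w_m$, where the $w_m$ do not depend on $s$ and $\sum w_m\le3$. On the arc $J=\{|\theta|\le1/(2\ell)\}$ we have $\chi_\ell=1$, and hence
\[
H=(I-R(z)+P)^{-1},\qquad D=\int W_s\Delta_s\,ds\qquad\text{on $J$}.
\]

\emph{Step 2: the scalar series.}
On the whole circle, define
\[
E=\iint\Bigl(\int_YW_sHW_{s'}1\,d\mu\Bigr)\Delta_s\Delta_{s'}\,ds\,ds'.
\]
Thus $PDHDP=EP$ on $J$. Expanding $W_s$, $H$ and $W_{s'}$ in Fourier series, we obtain
\[
E=\sum_{m\in\Z}\epsilon_me^{im\theta}E_{K_m}(z),\qquad \epsilon_m\ge0,\quad\sum\epsilon_m\le A_1,\quad|K_m(s,s')|\le\omega(s)\omega(s').
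\]
In particular $|K_m|_\infty\le1$ and $|K_m|_2\le\delta$. By Cauchy-Schwarz and~\eqref{eq-sq}, $|uE|\le2A_1\delta\le\frac12$ pointwise. The spectral radius in the Wiener algebra is the supremum norm, so for fixed $r$ the series
\[
Z=\frac1{\Lambda-E}-u=\sum_{j\ge1}u^{j+1}E^j
\]
converges in $\|\cdot\|_1$. Multiplication by $e^{im\theta}$ preserves the $*$-norm. Expanding $E^j$ and applying Theorem~\ref{thm-scalar} therefore gives
\begin{equation}\label{eq-Z}
\|Z\|_*\le\sum_{j\ge1}(C_*A_1)^j\delta^{j-2}\le\delta^{-2}.
\end{equation}

\emph{Step 3: frequencies near $0$.}
On $J$ we have $H=G-HDG=G-GDH$. Hence
\[
HP=(I-HD)P,\qquad PH=P(I-DH),\qquad PHP=(1-\Lambda+E)P .
\]
Since $I-R(z)=H^{-1}-P$ and $P$ has rank one, multiplying out shows that $T(z)=H+(\Lambda-E)^{-1}HPH$ on $\B$. That is, on $J$,
\[
T-uP=H-H(uD)P-(I-HD)P(uD)H+(I-HD)P(I-DH)Z .
\]
By (H1), $\|D[n]\|\le Aq_n$, so $\|uD\|_*\le A$ by~\eqref{eq-ren}. The series $H$ and $D$ have bounded $1$-norms, and $\chi_{2\ell}$ is supported in $J$. Together with~\eqref{eq-Z}, this gives
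\[
\|\chi_{2\ell}(T-uP)\|_*\ll1 .
\]

\emph{Step 4: the other frequencies.}
The operators $T_n-u_nP:\B\to L^\infty(Y)$ have norm at most $2$. For operators between these spaces, \eqref{eq-chi} gives
\[
\|(1-\chi_{2\ell})(T-uP)\|_*\le2\sum_m|(1-\chi_{2\ell})[m]|\ll\ell .
\]
Adding the two estimates, $\bigl|\sum_{j\le n}r^j(T_j-u_jP)v\bigr|_\infty\ll\|v\|$ uniformly in $n$ and $r$. Now let $r\to1$.
\end{proof}

\begin{rmk}\label{rmk-gen}
(a) The norm of $\B$ was given up only in Step~4. So if $\sup_n\|T_n\|<\infty$ on $\B$, then $\sum_{j\le n}T_j=U(n)P+O(1)$ in operator norm.

(b) Let $v_i$ be the restriction of $v\in L^1(X)$ to the set of points that first enter $Y$ at time $i\ge0$. As in~\cite[Section~3.2]{MT13},
\begin{equation}\label{eq-entry}
1_YL^jv=\sum_{i\le j}T_{j-i}L^iv_i .
\end{equation}
If $\sum\|L^iv_i\|<\infty$, it follows that $\sum_{j\le n}L^jv=\sum_{i\le n}U(n-i)\int v_i\,d\mu+O(1)$ uniformly on $Y$.
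\end{rmk}

\section{Higher order asymptotics}\label{sec-higher}

\subsection{Expansion of the renewal function}

\begin{lemma}\label{lem-comp}
Given a power series $u^*$, let $e=qu^*-(1-z)^{-1}$. Then
\[
|u^*[n]-U(n)|\le\max_{m\le n}|e_m|/q_m .
\]
If $e_m/q_m$ converges, then so does $u^*[n]-U(n)$.
\end{lemma}

\begin{proof}
We have $(u^*-u)/(1-z)=ue$. By~\eqref{eq-ren}, $u^*[n]-U(n)$ is thus an average of the numbers $e_m/q_m$ with weights $u_{n-m}q_m$. For fixed $m$ the weight tends to zero, by the renewal theorem for infinite mean.
\end{proof}

\begin{prop}\label{prop-conv}
Let $0<a<1$ and $0<\gamma<2$. Suppose that $B_n=O(n^{-\gamma})$, with $\sum B_n=0$ if $\gamma>1$. Then $(1-z)^{-a}B(z)$ has coefficients $O(n^{a-\gamma})$, with an extra factor $\log n$ if $\gamma=1$.
\end{prop}

\begin{proof}
The coefficients $a_n$ of $(1-z)^{-a}$ satisfy $a_n\ll n^{a-1}$, and $|a_{n-m}-a_n|\ll mn^{a-2}$ for $m\le n/2$. Estimate each term in
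\[
\sum_{m\le n}a_{n-m}B_m=\sum_{m\le n/2}(a_{n-m}-a_n)B_m+a_n\sum_{m\le n/2}B_m+\sum_{n/2<m\le n}a_{n-m}B_m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rate}]
By Theorem~\ref{thm-main} it is enough to estimate $U(n)-M(n)$. We may assume $\gamma<1+\beta$. Then
\[
q(z)=c_0(1-z)^{\beta-1}+b+B(z),
\]
where $B$ satisfies the hypotheses of Proposition~\ref{prop-conv}. Let
\[
u^*=\sum_{j=0}^kc_0^{-1}(-b/c_0)^j(1-z)^{-\beta_j},
\]
so that $u^*[n]=M(n)+o(1)$. The geometric sum telescopes to give
\begin{equation}\label{eq-e}
e=Bu^*-(-b/c_0)^{k+1}(1-z)^{(k+1)(1-\beta)-1}.
\end{equation}
Since $(k+1)(1-\beta)\ge\beta$, the last term has coefficients $O(n^{-\beta})$. The coefficients of $Bu^*$ are $O(n^{\beta-\gamma})$, with an extra $\log n$ if $\gamma=1$. As $q_n\gg n^{-\beta}$, Lemma~\ref{lem-comp} gives the result.
\end{proof}

\begin{rmk}\label{rmk-sharp}
Take independent return times with $q_n=cn^{-\beta}+c'n^{-\gamma}$ for large $n$, where $c'\ne0$. If $\beta<\gamma<2\beta$ and $\gamma\ne1$, then
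\[
u(z)-u^*(z)\sim-c'c_0^{-2}\Gamma(1-\gamma)(1-z)^{\gamma-2\beta}\quad\text{as $z\uparrow1$}.
\]
If $\gamma=1\le2\beta$, the same holds with $\log\frac1{1-z}$ in place of $\Gamma(1-\gamma)$. By the Abelian theorem for power series, $O$ cannot be replaced by $o$ in Theorem~\ref{thm-rate} in these cases. In the remaining cases the bound is $O(1)$, which is optimal by Subsection~\ref{sec-opt}.
\end{rmk}

\subsection{Pomeau-Manneville maps}

Let $f$ be the map~\eqref{eq-LSV}, and let $\B$ be a H\"older space on $Y=[\frac12,1]$ or $BV(Y)$. Hypotheses (H1) and (H2) hold, and $|T_n1|_\infty\to0$; see~\cite[Section~11 and Theorems~2.1, 2.2]{MT12}. Each $w\in\B$ has a right limit $w(\frac12+)$. The constant $c'$ and the function $\phi$ below are those of Proposition~\ref{prop-app}.

\begin{lemma}\label{lem-U}
$U(n)-M(n)$ converges.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-comp}, it suffices to find $u^*$ such that $u^*[n]-M(n)$ and $n^\beta e_n$ both converge.

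If $\beta\ne\frac12$, take $u^*$ and $B$ from the proof of Theorem~\ref{thm-rate}. By Proposition~\ref{prop-app}(a), $B=c'\Gamma(1-2\beta)(1-z)^{2\beta-1}+B'$, where $B'$ satisfies the hypotheses of Proposition~\ref{prop-conv} with an exponent greater than $2\beta$. So $B'u^*$ has coefficients $o(n^{-\beta})$. The rest of~\eqref{eq-e} is a finite linear combination of powers $(1-z)^a$ with $a\ge\beta-1$. Hence $n^\beta e_n$ converges.

If $\beta=\frac12$, put $\lambda=\log\frac1{1-z}$. Then $q=c_0(1-z)^{-1/2}+c'\lambda+b'+B'$, where $b'$ is a constant and $B'$ satisfies the hypotheses of Proposition~\ref{prop-conv} with an exponent greater than $1$. Take $u^*=c_0^{-1}(1-z)^{-1/2}-c'c_0^{-2}\lambda$. We find that
\[
e=c_0^{-1}(b'+B')(1-z)^{-1/2}-c'c_0^{-2}\lambda\,(c'\lambda+b'+B').
\]
The second term has coefficients $O(n^{-1}\log n)$, so $n^{1/2}e_n$ converges. Finally, $c'c_0^{-2}=h'(\frac12)/(2\pi h(\frac12)^2)$, so $u^*[n]-M(n)$ converges.
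\end{proof}

The next proof writes a mean zero observable as a coboundary normalised at $\frac12$, a device also used by Korepanov and Wei~\cite{KW} to study memory loss.

\begin{lemma}\label{lem-lim}
Let $v\in\B$ and $w=G(v-\phi\int v\,d\mu)$. Uniformly on $Y$,
\[
\sum_{j\le n}T_jv-U(n)\int_Yv\,d\mu\to w-w(\tfrac12+).
\]
\end{lemma}

\begin{proof}
Define the positive operators $\mathcal A_n=(TD)[n]=\sum_{j\le n}T_j\sum_{x>n-j}R_x$. Since $T(z)(I-R+D(z))=I$,
\begin{equation}\label{eq-cob}
\sum_{j\le n}T_j(I-R)=I-\mathcal A_n,\qquad\mathcal A_n1=1 .
\end{equation}
Separating the terms with $x\le N$ shows that, for any $g\in\B$,
\[
|\mathcal A_ng-g(\tfrac12+)|_\infty\le\bigl|1_{\{\varphi>N\}}(g-g(\tfrac12+))\bigr|_\infty+2|g|_\infty\sum_{n-N<j\le n}|T_j1|_\infty .
\]
The sets $\{\varphi>N\}$ are intervals shrinking to $\frac12$. Hence $\mathcal A_ng\to g(\frac12+)$ uniformly.

We claim that the coefficients of $uD1$ are absolutely summable in $\B$, with sum $\phi$. Let $\zeta_n=(1-z^n)(1-z)^{-\beta}$. The coefficients of $(1-z)^{-\beta}$ decrease to zero, so $\|\zeta_n\|_1\ll n^\beta$ and $\zeta_n(1)=0$. Write $(1-z)^\beta=\sum_{n\ge1}\sigma_n(1-z^n)$. By Proposition~\ref{prop-app}(a), $p_n-c_0\sigma_n=O(n^{-1-2\beta})$. Thus
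\[
\Theta=(1-z)^{-\beta}\Lambda=c_0+\sum(p_n-c_0\sigma_n)\zeta_n
\]
has finite $1$-norm. It has no zero in the closed unit disk, since $\Theta(1)=c_0$ and $p_1>0$. By Wiener's lemma, $\|1/\Theta\|_1<\infty$. The claim now follows from
\[
uD1=\phi+\Theta^{-1}\sum(R_n1-p_n\phi)\zeta_n ,
\]
because $\|R_n1-p_n\phi\|\ll n^{-2-\beta}$ by Proposition~\ref{prop-app}(b).

Put $a(z)=v-(\int v\,d\mu)\,uD1$. Since $\int uD1\,d\mu=1$, each coefficient $a_m$ has mean zero, so $a_m=(I-R)Ga_m$. Since $TD1=1$, we have $Ta=Tv-u\int v\,d\mu$. By~\eqref{eq-cob}, the $n$th partial sum of this series is $\sum_{m\le n}(I-\mathcal A_{n-m})Ga_m$. As $\sum\|Ga_m\|<\infty$ and $\sum Ga_m=w$, the result follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-LSV}]
Let $\Sigma_n=\sum_{j\le n}L^jv-M(n)\int v\,d\mu$. Only finitely many of the $v_i$ in~\eqref{eq-entry} are nonzero, and each $L^iv_i$ lies in $\B$. Also $U(n)-U(n-i)\to0$ for fixed $i$. By Lemmas~\ref{lem-U} and~\ref{lem-lim}, $\Sigma_n$ converges uniformly on $Y$.

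Let $g_0,g_1$ be the left and right inverse branches of $f$. Then
\[
\frac{(h\circ g_0)g_0'}{h}\,\Sigma_n\circ g_0+\frac{(h\circ g_1)g_1'}{h}\,\Sigma_n\circ g_1=L\Sigma_n=\Sigma_{n+1}-v+o(1).
\]
The weights are at most $1$ and are bounded below on compact subsets of $(0,1]$, and $g_1$ takes values in $Y$. So uniform convergence of $\Sigma_n$ on $[x,1]$, where $x\le\frac12$, implies uniform convergence on $[g_0x,1]$. By induction we reach every compact subset of $(0,1]$. Passing to the limit in the display gives $(I-L)\Psi_v=v$.
\end{proof}

\begin{rmk}\label{rmk-norate}
The functions $v=(I-R)1_{\{\varphi>N\}}$ are bounded in $BV(Y)$ uniformly in $N$. By~\eqref{eq-cob}, the $o(1)$ term in Theorem~\ref{thm-LSV} for such $v$ equals $1-\mathcal A_n1_{\{\varphi>N\}}$ on $Y$. For fixed $n$, this tends to $1$ as $N\to\infty$. By the uniform boundedness principle, there is no sequence $\epsilon_n\to0$ such that the $o(1)$ term is $O(\epsilon_n)$ for every $v\in BV(Y)$.
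\end{rmk}

\appendix
\section{Tail sequences and first return operators for~(\ref{eq-LSV})}\label{app}

We use the following known facts. The density $h$ is positive, nonincreasing, and Lipschitz on compact subsets of $(0,1]$ (see~\cite[Appendix~C]{MT13} and the references there). Its restriction to $Y$ is $C^2$~\cite{K}.

\begin{prop}\label{prop-app}
Let $c=\frac14\beta^\beta h(\frac12)$ and $c'=\frac1{32}\beta^{2\beta}h'(\frac12)$.
\begin{itemize}
\item[(a)] We have $c'<0$ and
\[
q_n=cn^{-\beta}+c'n^{-2\beta}+O(n^{-3\beta}+n^{-1-\beta}\log n),\qquad p_n=c\beta n^{-1-\beta}+O(n^{-1-2\beta}).
\]
\item[(b)] There is $\phi\in C^1(Y)$ with $\|p_n^{-1}R_n1-\phi\|_{C^1}\ll1/n$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $x_n=g_0^n(1)$ and $y_n=(2x_n)^{-\alpha}$, so $y_n\to\infty$. Then
\[
y_{n-1}=y_n(1+1/y_n)^{-\alpha}=y_n-\alpha+O(1/y_n),
\]
whence $y_n=\alpha n+O(\log n)$. Therefore
\[
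x_n=\tfrac12\beta^\beta n^{-\beta}\bigl(1+O(n^{-1}\log n)\bigr),\qquad x_{n-1}-x_n=x_n/y_n .
\]
The set $\{\varphi>n\}$ is the interval from $\frac12$ to $\frac12(1+x_n)$. Taylor expansion of $h$ at $\frac12$ gives
\[
q_n=\tfrac12h(\tfrac12)x_n+\tfrac18h'(\tfrac12)x_n^2+O(x_n^3),\qquad p_n=\tfrac12(x_{n-1}-x_n)\bigl(h(\tfrac12)+O(x_n)\bigr),
\]
and both expansions follow. In the identity $h=(h\circ g_0)g_0'+\frac12h\circ g_1$, the functions $h\circ g_0$ and $h\circ g_1$ are nonincreasing. So $h'(\frac12)\le h(g_0(\frac12))\,g_0''(\frac12)<0$.

(b) Let $\xi_n=g_1\circ g_0^{n-1}$. On $Y$,
\[
\log(hR_n1)=\log h\circ\xi_n+\log\tfrac12+\sum_{j=0}^{n-2}\log g_0'\circ g_0^j .
\]
There we have $g_0^j\asymp j^{-\beta}$ and, by bounded distortion, $(g_0^j)'\ll j^{-1-\beta}$. Moreover $|(\log g_0')'(x)|\ll x^{\alpha-1}$. So the $j$th summand has derivative $O(j^{-2})$, while $\log h\circ\xi_n$ has derivative $O(n^{-1-\beta})$. The logarithmic derivatives of $p_n^{-1}R_n1$ therefore converge uniformly at rate $O(1/n)$. Since these functions all have $\mu$-integral $1$, they converge in $C^1$ at the same rate.
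\end{proof}

\end{document}
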